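\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
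\newcommand{\B}{\mathscr{B}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title[Graded reciprocal characters]{Graded reciprocal characters and quantum affine Schur--Weyl duality in all untwisted types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Vargulevich identified the dominant part of the $q$-character with the reciprocal character of an affine Hecke algebra module, under Schur--Weyl duality in type $A$. They conjectured a graded refinement. We prove this conjecture, in a form that computes all terms of the $(q,t)$-character, dominant or not.

We then treat the duality functors attached to Q-data, in every untwisted type. Here the literal analogue of their theorem is false. We obtain the full $(q,t)$-character after replacing monomial bases by monomials in raising operators applied to a lowest weight vector.

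Finally, we show that in every untwisted type, each coefficient of the $(q,t)$-character of each simple module is a transition coefficient from a monomial to the canonical basis in a quantum group of simply-laced affine type.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-character of Frenkel and Reshetikhin \cite{FR} records the spectrum of a large commutative subalgebra on a finite-dimensional module over a quantum affine algebra. Nakajima \cite{N1} computed it for simple modules in simply-laced types through a deformation, the $(q,t)$-character. He compared the role of its dominant terms to that of a monomial basis in Lusztig's construction \cite{L1} of the canonical basis.

Gurevich and Vargulevich \cite{GV} turned this comparison into a theorem. They attached to a module $V$ over an affine Hecke algebra a \textit{reciprocal character}, made of Jordan--H\"older multiplicities in parabolic restrictions of $V$. Their main theorem matches it with the dominant part of the $q$-character of the Schur--Weyl dual of $V$.

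That theorem is ungraded, concerns dominant terms only, and is confined to type $A$. Its authors conjectured that the first restriction can be lifted. We lift all three.

\begin{itemize}
\item We prove the graded conjecture and extend it to non-dominant terms (Theorem \ref{thm:A}).
\item We find and prove the form that the theorem takes in every untwisted type, both for Schur--Weyl duality (Theorem \ref{thm:B}) and for arbitrary simple modules (Theorem \ref{thm:C}).
\end{itemize}

\subsection{Setup}

Let $\g$ be a complex simple Lie algebra, and let $v\in\C^\times$ not be a root of unity. As usual, we work in the integral block of finite-dimensional type $1$ modules over $U_v(\widehat{\g})$. Its simple modules $L(m)$ are labelled by dominant monomials in variables $Y_{i,p}=Y_{i,v^p}$. We write $L_t(m)$ and $M_t(m)$ for the $(q,t)$-characters of the simple and the standard module \cite{N1,H}. They are normalized in Section \ref{sect:qt}. Our variable $t$ is called $q$ in \cite{GV}.

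For a symmetric generalized Cartan matrix, let $\f$ be Lusztig's algebra, with generators $\theta_j$ and canonical basis $\B$. Let $\f^*$ be its graded dual, with dual basis $\B^*=\{b^*\}$. A finite-dimensional graded module $V$ over the corresponding quiver Hecke algebra has a class $[V]\in\f^*$, given by graded dimensions of word spaces:
\[
[V](\theta_{j_1}\cdots\theta_{j_n})=\sum_{s\in\Z}\dim\bigl(e(j_1,\ldots,j_n)V\bigr)_s\,t^{-s}\;.
\]
The classes of the self-dual simple modules $S$ form $\B^*$ \cite{VV2,R}. Graded multiplicities are defined by $[V]=\sum_S[V:S]_t[S]$.

Each duality functor $\cF$ below is exact and sends simple modules to simple modules or to zero. We put
\[
\chi_{q,t}(\cF(V))=\sum_{S,m\,:\,\cF(S)\cong L(m)}[V:S]_t\,L_t(m)\;.
\]
At $t=1$ this is the $q$-character of $\cF(V)$ \cite{N1,FHOO1}.

\subsection{The full reciprocal character}

In type $A_\infty$, quiver Hecke modules are graded versions of the integral modules over affine Hecke algebras of $GL_n$ \cite{BK,R}. The duality functor $\cF_N$ of \cite{CP,KKK1} takes them to modules over $U_v(\widehat{\mathfrak{sl}}_{N+1})$.

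A multisegment is a finite sum of integer segments $[a,b]$. We also allow negative coefficients. For such a combination $\m=\sum\m_{a,b}[a,b]$, put
\[
\gamma_d(\m)=\sum_{a\le d}\m_{a,d}(\alpha_a+\cdots+\alpha_d)\;,\qquad d\in\Z\;.
\]
We call $\m$ \textit{effective} when each $\gamma_d(\m)$ is a non-negative combination of simple roots.

For $\gamma=\sum\gamma(j)\alpha_j\geq0$, let $\theta_\gamma$ be the product of the divided powers $\theta_j^{(\gamma(j))}$ in order of decreasing $j$. Let $S(\gamma)$ be the spherical module of \cite{GV}, that is, the only simple module which contains the descending word of weight $\gamma$. For effective $\m$ we set
\[
\theta_\m=\prod_{d}\theta_{\gamma_d(\m)}\;,\qquad \zeta(\m)^\otimes=\boxtimes_d\, S(\gamma_d(\m))\;,
\]
both in order of increasing $d$. For multisegments, these are the monomial basis and the indicator modules of \cite{GV}. The \textit{full reciprocal character} is the formal sum
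\[
\ch_t^\otimes(V)=\sum_{\m\text{ effective}}[\Res V:\zeta(\m)^\otimes]_t\cdot\m\;,
\]
where $\Res$ is restriction to the parabolic subalgebra that acts on $\zeta(\m)^\otimes$.

Put $P_N(\m)=0$ if $\m$ involves a segment of length greater than $N+1$. Otherwise put $P_N(\m)=\prod Y_{b-a+1,a+b}^{\m_{a,b}}$, with $Y_{N+1,p}=1$. Let $e^*_\n$ and $b^*_\n$ be the dual PBW and dual canonical basis elements that are labelled by a multisegment $\n$, as in \cite{LNT,GV}.

\begin{theoremintro}\label{thm:A}
For every finite-dimensional graded quiver Hecke module $V$ of type $A_\infty$ and every $N\geq1$,
\[
P_N(\ch_t^\otimes(V))=\chi_{q,t}(\cF_N(V))\;.
\]
The coefficient of $\m$ in $\ch_t^\otimes(V)$ is $[V](\theta_\m)$. For every multisegment $\n$ with $P_N(\n)\neq0$,
\begin{equation}\label{eq:A}
L_t(P_N(\n))=\sum_{\m}b^*_\n(\theta_\m)\,P_N(\m)\;,\qquad
M_t(P_N(\n))=\sum_{\m}e^*_\n(\theta_\m)\,P_N(\m)\;,
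\end{equation}
with sums over effective $\m$. The dominant terms are exactly those indexed by multisegments.
\end{theoremintro}

The dominant part of \eqref{eq:A} is the deformation conjectured after \cite[Theorem 3]{GV}. Setting $t=1$ in the dominant parts recovers the main theorem of \cite{GV}.

For instance, take $N=1$ and write $Y_p=Y_{1,p}$. The dominant part of $M_t(Y_2Y_4^2Y_6)$ is
\[
Y_2Y_4^2Y_6+t^{-2}Y_4Y_6+(1+t^{-2})Y_2Y_4+(t^{-1}+t^{-3})\;.
\]
Its coefficients are the transition coefficients computed in the introductory example of \cite{GV}.

\subsection{Other Lie types}

Let $\sg$ be the simply-laced Lie algebra that unfolds $\g$. Thus $\sg=\g$ in types $ADE$, while $B_n,C_n,F_4,G_2$ give $A_{2n-1},D_{n+1},E_6,D_4$. A \textit{Q-datum} $\cQ$ \cite{FO} generalizes a Dynkin quiver with a height function. It provides a reduced word $\bi=(i_1,\ldots,i_\ell)$ for the longest Weyl group element $w_\circ$ of $\sg$, and an enumeration $\{Y_k\}_{k\in\Z}$ of the variables (Section \ref{sect:readings}).

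For transcendental $v$, it also provides a duality functor $\cF_\cQ$ on quiver Hecke modules of type $\sg$ \cite{KKK2,KO,OS}, see \cite[Section 8]{FHOO1}. We fix the direction in which words are read so that $\cF_\cQ$ sends the simple module with PBW label $\bc\in\Z_{\geq0}^\ell$ (Section \ref{sect:pbw}) to $L(Y^\bc)$, where $Y^\bc=Y_1^{c_1}\cdots Y_\ell^{c_\ell}$.

\subsubsection{String monomials}

Let $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. For a dominant weight $\Lambda$, let $\V_\Lambda$ be the simple highest weight module over the quantum group, with extremal vectors $\eta_{w\Lambda}$. For $\bc\in\Z^\ell$, put
\begin{equation}\label{eq:a}
a_k=a_k^\Lambda(\bc)=(\beta_k,\Lambda)-c_k-\sum_{l>k}(\beta_k,\beta_l)\,c_l\;.
\end{equation}
We show that there is a unique $\Theta^\bi_\bc\in\f$ which, acting through lowering operators, satisfies
\[
(\Theta_\bc^\bi)^-\,\eta_\Lambda=E_{i_1}^{(a_1)}\cdots E_{i_\ell}^{(a_\ell)}\,\eta_{w_\circ\Lambda}\qquad\text{for all }\Lambda\;.
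\]
Negative divided powers are zero throughout. Let $\sigma$ be the anti-automorphism of $\f$ that fixes the generators. Let $\bi'=(i_\ell^*,\ldots,i_1^*)$, where $\alpha_{i^*}=-w_\circ\alpha_i$.

\begin{theoremintro}\label{thm:B}
For every $\g$, every Q-datum $\cQ$, and every finite-dimensional graded quiver Hecke module $V$ of type $\sg$,
\[
\chi_{q,t}(\cF_\cQ(V))=\sum_{\bc',\bc\in\Z^\ell}[V]\bigl(\sigma(\Theta^{\bi'}_{\bc'})\,\Theta^\bi_\bc\bigr)\prod_{k=1}^\ell Y_k^{c_k}\,Y_{1-k}^{-c'_k}\;.
\]
The elements $\Theta^\bi_\bc$ with $\bc\in\Z_{\geq0}^\ell$ form a $\Z[t^{\pm1}]$-basis of the integral form of $\f$. The dominant part of $\chi_{q,t}(\cF_\cQ(V))$ is the corresponding coordinate expansion $\sum_{\bc\geq0}[V](\Theta^\bi_\bc)\,Y^\bc$.
\end{theoremintro}

Since $[V](xy)=[\Res V](x\otimes y)$, each coefficient is read from one restriction of $V$ to a parabolic subalgebra with two blocks.

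\subsubsection{Example}

The reciprocal character cannot be carried over literally, even to a non-linear orientation of $A_3$. Take $\bi=(2,1,3,2,1,3)$, with
\[
(Y_1,\ldots,Y_6)=(Y_{2,3},Y_{1,2},Y_{3,2},Y_{2,1},Y_{1,0},Y_{3,0})\;.
\]
Let $V$ be induced from the three one-letter simple modules. Each of its six words has multiplicity one. Hence all Jordan--H\"older multiplicities in all parabolic restrictions of $V$ are at most one.

Yet $\cF_\cQ(V)$ is a tensor product of $L(Y_{2,3})$, $L(Y_{1,0})$ and $L(Y_{3,0})$. The dominant monomial $Y_{2,1}$ occurs in it twice, as
\[
Y_{2,3}\cdot Y_{1,2}^{-1}Y_{2,1}\cdot Y_{2,3}^{-1}Y_{1,2}
\quad\text{and}\quad
Y_{2,3}\cdot Y_{2,3}^{-1}Y_{3,2}\cdot Y_{3,2}^{-1}Y_{2,1}\;.
\]
Theorem \ref{thm:B} accounts for this. For $\bc=(0,0,0,1,0,0)$ and $\Lambda=\rho$ we find
\[
E_2E_1E_3E_2^{(2)}E_1E_3\,\eta_{-\rho}=E_2F_2F_1F_3F_2\,\eta_\rho=(F_2F_1F_3+F_1F_3F_2)\,\eta_\rho\;,
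\]
so that $\Theta_\bc^\bi=\theta_2\theta_1\theta_3+\theta_1\theta_3\theta_2$.

\subsection{Affine quantum group perspective}

The functor $\cF_\cQ$ reaches only finitely many fundamental modules. To reach all simple modules, we pass from $\sg$ to its untwisted affinization $\widehat{\sg}$. For a word $\bj$ we write $\theta_\bj^{(\ba)}=\theta_{j_1}^{(a_1)}\theta_{j_2}^{(a_2)}\cdots$.

\begin{theoremintro}\label{thm:C}
Let $\g$ be arbitrary, and let $\f$ be of type $\widehat{\sg}$. For every dominant monomial $m_0$ there are a power $\bj$ of a twisted Coxeter word and an element $b_0\in\B$, such that
\[
L_t(m_0)=\sum_m b_0^*\bigl(\theta_\bj^{(\ba(m))}\bigr)\,m\;.
\]
Here $m$ runs over a coset of a lattice of Laurent monomials, and $m\mapsto\ba(m)$ is an injective affine map. All of these data are given explicitly in Section \ref{sect:proofC}.
\end{theoremintro}

This realizes Nakajima's analogy in every untwisted type. For non-simply-laced $\g$, the equality $L_t(m_0)|_{t=1}=\chi_q(L(m_0))$ for general $m_0$ is the subject of a conjecture of Hernandez \cite{H}, see \cite{FHOO2,FQ}. We neither use nor prove it. We also do not treat roots of unity, or duality functors other than $\cF_N$ and $\cF_\cQ$.

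\subsection{Methods and earlier work}

In place of the tableau counting of \cite{GV}, we show that our formulas define homomorphisms into quantum tori. We then identify them on generators and apply the Kazhdan--Lusztig characterization of $L_t(m)$. In type $A$ the homomorphism is a Feigin map \cite{IM}. At $t=1$, the first formula of Theorem \ref{thm:A} is closely related to the action of Drinfeld currents on tensor space described in \cite{VV1}.

The isomorphism between $\f^*$ and the quantum Grothendieck ring attached to $\cQ$ is due to Hernandez--Leclerc \cite{HL} and Fujita--Hernandez--Oh--Oya \cite{FHOO1}. So is the method of comparing $T$-systems. What we add is a formula for every coefficient. The positivity of $L_t(m)$, visible in Theorem \ref{thm:C}, was proved in \cite{N1,FHOO2}.

Section \ref{sect:string} is a form of the twist map and the Chamber Ansatz of Berenstein--Zelevinsky \cite{BZ}, which were quantized in \cite{KiO,O}. We include proofs in the form that we need. The map \eqref{eq:a} is Morier-Genoud's passage between Lusztig and string parameters \cite{MG}, and string monomials appear in \cite{Li}. Lengthening a word and then freezing the added directions is an idea of Qin \cite{Q}, see also \cite{FQ}. Proposition \ref{prop:split} is analogous to the additivity of the potentials of \cite{GS} under gluing.

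Ungraded formulas of other kinds are known. Weight spaces of Yangian modules are described by diagram algebras in \cite{KTWWY}, and Bi \cite{Bi} writes the $q$-characters of Kirillov--Reshetikhin modules as generalized minors.

\section{Preliminaries}

\subsection{Quantum tori}

Scalars are taken in $\mathbb{Q}(t^{1/2})$. We write $X\doteq X'$ when $X$ and $X'$ agree up to a power of $t^{1/2}$.

Let $\cM$ be a free abelian group of monomials with an integral skew-symmetric form $\cN$. Its \textit{torus} is the algebra with basis $\cM$ and product $m*m'=t^{\cN(m,m')/2}mm'$. It is a domain. The bar involution fixes $\cM$, inverts $t^{1/2}$, and reverses products. Homomorphisms between groups of monomials are extended linearly to tori.

\begin{lemma}\label{lem:transfer}
Let $\pi:\cM\to\cM'$ be a homomorphism, $\cA<\cM$ a subgroup, and $\epsilon=\pm1$. Suppose that $\cN'(\pi g,\pi m)=\epsilon\,\cN(g,m)$ for all $g\in\cA$, $m\in\cM$. Let each of $X,X'$ be supported on one coset of $\cA$. Then $\pi(X*X')\doteq\pi X*\pi X'$ if $\epsilon=1$, and $\pi(X*X')\doteq\pi X'*\pi X$ if $\epsilon=-1$.
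\end{lemma}

\begin{proof}
The skew form $\cN'(\pi\,\cdot\,,\pi\,\cdot\,)-\epsilon\cN$ factors through $\cM/\cA$. It is therefore constant on the pairs of monomials that occur.
\end{proof}

\subsection{The torus of a word}

Let $(C_{ij})_{i,j\in J}$ be a symmetric generalized Cartan matrix, with linearly independent simple roots and $(\alpha_i,\alpha_j)=C_{ij}$. Let $\bi=(i_1,\ldots,i_r)$ be any word in $J$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$.

The torus $\cT_\bi$ has monomials $Y^\bc=Y_1^{c_1}\cdots Y_r^{c_r}$, $\bc\in\Z^r$, of \textit{weight} $|Y^\bc|=\sum c_k\beta_k$. Its form is given by
\[
\cN(Y_k,Y_l)=-(\beta_k,\beta_l)\;,\qquad k<l\;.
\]
If the letter $i_k$ occurs again after position $k$, we denote its next position by $k^+$ and put
\[
A_k=Y_kY_{k^+}\prod_{k<l<k^+}Y_l^{C_{i_ki_l}}\;.
\]
We write $Y_j[k,l]$ for the product of the $Y_s$ with $k\le s\le l$ and $i_s=j$. For $g=Y^\bc$ we put $|g|_l=\sum_{s>l}c_s\beta_s$.

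\begin{lemma}\label{lem:word}
\begin{enumerate}
\item For $k\le l<k^+$, we have $|A_k|_l=w_l\alpha_{i_k}$.
\item The $A_k$ form a basis of the group of monomials of weight zero, and they are part of a basis of the group of all monomials.
\item We have $\cN(A_k,Y^\bc)=2(c_{k^+}-c_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $i=i_k$. Part (1) holds for $l=k^+-1$. It descends by the identity $w_{l-1}\alpha_i=w_l\alpha_i+C_{ii_l}\beta_l$. Since $w_k\alpha_i=-\beta_k$, it gives $|A_k|=0$.

The $A_k$, together with the variables at first occurrences of letters, form a basis by unitriangularity. The weights of the latter variables are unitriangular with respect to the simple roots, hence independent. This proves (2).

For $g$ of weight zero, the definition of $\cN$ gives
\begin{equation}\label{eq:Ng}
\cN(g,Y_l)=(\beta_l,|g|_l+|g|_{l-1})\;.
\end{equation}
For $g=A_k$, this is $-2$ at $l=k$, is $2$ at $l=k^+$, and is $0$ outside $[k,k^+]$. It is also $0$ for $k<l<k^+$, because $w_l\alpha_i$ is the reflection of $w_{l-1}\alpha_i$ in $\beta_l$.
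\end{proof}

\section{Monomials in quantum groups}

\subsection{Lusztig's algebra}

We follow \cite{L2}, with $t$ as the parameter, and write $|x|$ for weights. The homomorphism $\br:\f\to\f\otimes\f$ sends $\theta_i$ to $\theta_i\otimes1+1\otimes\theta_i$, where
\[
(x_1\otimes x_2)(y_1\otimes y_2)=t^{(|x_2|,|y_1|)}x_1y_1\otimes x_2y_2\;.
\]
The product on $\f^*$ is $\phi\psi=t^{-(|\phi|,|\psi|)/2}(\phi\otimes\psi)\circ\br$. This algebra is generated by the $\theta_i^*$.

We write $x^+,x^-$ for the images of $x\in\f$ under $\theta_i\mapsto E_i$ and $\theta_i\mapsto F_i$. Extremal vectors are obtained from $\eta_\Lambda$ by divided powers. We use the following facts.
\begin{itemize}
\item[(B1)] For $b\in\B$, the coefficients $b^*(\theta_\bi^{(\ba)})$ are bar-invariant and lie in $\Z_{\geq0}[t^{\pm1}]$ \cite[Section 14.4]{L2}.
\item[(B2)] The map $b\mapsto b^-\eta_\Lambda$ is a bijection from $\{b\in\B:b^-\eta_\Lambda\ne0\}$ to the canonical basis of $\V_\Lambda$ \cite[Section 14.4]{L2}. Each $b$ lies in this set for large $\Lambda$.
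\item[(B3)] For an extremal vector $\eta$ of $\V_\Lambda$, the map $b\mapsto b^+\eta$ embeds $\{b\in\B:b^+\eta\neq0\}$ into that canonical basis \cite[Section 8.2]{Ka}.
\end{itemize}

\subsection{Multiplicative families}

Let $\cM$ be a group of monomials with a form $\cN$ and a weight homomorphism to the root lattice. Consider elements $\Theta_m\in\f$ of weight $|m|$, of which finitely many are non-zero in each weight. We call the family \textit{multiplicative} when $\phi\mapsto\sum_m\phi(\Theta_m)\,m$ is a unital algebra homomorphism from $\f^*$ to the torus. Equivalently, $\Theta_m=\delta_{m,1}$ in weight zero, and
\begin{equation}\label{eq:mult}
\br(\Theta_m)=\sum_{m'm''=m}t^{\frac12(|m'|,|m''|)+\frac12\cN(m',m'')}\,\Theta_{m'}\otimes\Theta_{m''}\;.
\end{equation}

\begin{lemma}\label{lem:concat}
\begin{enumerate}
\item If $\{\Theta_m\}$ is multiplicative for $\cN$, then $\{\sigma(\Theta_m)\}$ is multiplicative for $-\cN$.
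\item Let $\{\Theta^1_m\}$ and $\{\Theta^2_n\}$ be multiplicative on $\cM_1$ and $\cM_2$. Extend the two forms to $\cM_1\times\cM_2$ by $\cN(m,n)=-(|m|,|n|)$, for $m\in\cM_1$, $n\in\cM_2$. Then $\{\Theta_m^1\Theta_n^2\}$ is multiplicative.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\br\circ\sigma$ is $(\sigma\otimes\sigma)\circ\br$ followed by the flip \cite[1.2.8]{L2}. For (2), multiply the two identities \eqref{eq:mult}. The twisted product contributes the exponent $(|m''|,|n'|)$. The required cross terms are
\[
\tfrac12\bigl((|m'|,|n''|)+(|n'|,|m''|)+\cN(m',n'')+\cN(n',m'')\bigr)=(|m''|,|n'|)\;.\qedhere
\]
\end{proof}

The divided powers of one generator form a multiplicative family in one variable. By part (2), every word $\bj$ gives a homomorphism
\begin{equation}\label{eq:feigin}
\phi\mapsto\sum_\ba\phi(\theta_\bj^{(\ba)})\,x^\ba\;,\qquad |x_k|=\alpha_{j_k}\;,\quad\cN(x_k,x_l)=-C_{j_kj_l}\ \ (k<l)\;.
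\end{equation}
This is the Feigin map.

\subsection{PBW bases and minors}\label{sect:pbw}

Let $\bi=(i_1,\ldots,i_r)$ now be a reduced word for an element $w$. Let $\varpi_j$ be the fundamental weights. The \textit{minor} $D_j[k,l]\in\f^*$ sends $x$ to the coefficient of $\eta_{w_l\varpi_j}$ in $\sigma(x)^-\eta_{w_{k-1}\varpi_j}$. It depends only on the occurrences of $j$ in the interval $[k,l]$, and it is $1$ if there are none. The dual PBW elements are
\begin{equation}\label{eq:pbw}
e_k^*=D_{i_k}[k,k]\;,\qquad e^*_\bc=t^{\frac12\sum_{k<l}c_kc_l(\beta_k,\beta_l)}(e_1^*)^{c_1}\cdots(e_r^*)^{c_r}\;,\quad\bc\in\Z^r_{\geq0}\;.
\end{equation}
In this normalization, the results of \cite[Section 4]{Ki} and \cite[Sections 5--7]{GLS} read as follows.

\begin{proposition}\label{prop:minors}
\begin{enumerate}
\item All minors $D_j[k,l]$ belong to $\B^*$.
\item There is a unique $b^*_\bc\in\B^*$ in $e^*_\bc+\sum_{\bc'\neq\bc}t^{-1}\Z[t^{-1}]\,e^*_{\bc'}$.
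\item For $k<l$ with $i_k=i_l=j$, there are $a,b\in\frac12\Z$ with
\begin{equation}\label{eq:T}
D_j[k,l-1]\,D_j[k+1,l]=t^aD_j[k,l]\,D_j[k+1,l-1]+t^b\prod_{i\neq j}D_i[k,l]^{-C_{ij}}\;.
\end{equation}
The factors in each product on the right commute up to powers of $t$.
\end{enumerate}
\end{proposition}

\subsection{String monomials}\label{sect:string}

We keep the reduced word $\bi$ and define $\ba=\ba^\Lambda(\bc)$ by \eqref{eq:a}. For fixed $\Lambda$, the map $\bc\mapsto\ba$ is a bijection of $\Z^r$. It is additive in the pair $(\Lambda,\bc)$. Put
\[
y^\Lambda_\bc=E_{i_1}^{(a_1)}\cdots E_{i_r}^{(a_r)}\,\eta_{w^{-1}\Lambda}\in\V_\Lambda\;.
\]
The operator $E_{i_k}^{(a_k)}$ acts here on a vector of weight $\mu_k=w^{-1}\Lambda+\sum_{l>k}a_l\alpha_{i_l}$. We have
\begin{equation}\label{eq:mu}
\mu_k=w_k^{-1}\bigl(\Lambda-|Y^\bc|_k\bigr)\;,\qquad(\alpha_{i_k},\mu_k)=-a_k-c_k\;.
\end{equation}
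Indeed, the first formula is clear for $k=r$. It implies the second, since $w_k\alpha_{i_k}=-\beta_k$. Then $\mu_{k-1}=s_{i_k}\mu_k-c_k\alpha_{i_k}$, which is the first formula for $k-1$. In particular, $y_\bc^\Lambda$ has weight $\Lambda-|Y^\bc|$.

\begin{proposition}\label{prop:string}
\begin{enumerate}
\item There are unique $\Theta_\bc=\Theta^\bi_\bc\in\f$, $\bc\in\Z^r$, with $\Theta_\bc^-\eta_\Lambda=y_\bc^\Lambda$ for all dominant $\Lambda$. They form a multiplicative family, giving a homomorphism
\[
\Psi=\Psi_\bi:\f^*\to\cT_\bi\;,\qquad\Psi(\phi)=\sum_\bc\phi(\Theta_\bc)\,Y^\bc\;.
\]
\item Let $b\in\B$ satisfy $b^-\eta_\Lambda\neq0$ and $\Psi(b^*)\neq0$. There is a unique $b_0\in\B$ with $b_0^+\eta_{w^{-1}\Lambda}=b^-\eta_\Lambda$, and
\[
b^*(\Theta_\bc)=b_0^*\bigl(\theta_\bi^{(\ba^\Lambda(\bc))}\bigr)\qquad\text{for all }\bc\;.
\]
In particular, for all $b\in\B$, the coefficients of $\Psi(b^*)$ are bar-invariant and lie in $\Z_{\geq0}[t^{\pm1}]$.
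\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\phi\in\f^*$ has the form $\phi(x)=\phi^\Lambda(x^-\eta_\Lambda)$, for a functional $\phi^\Lambda$ on $\V_\Lambda$. Put $\Psi^\Lambda(\phi)=\sum_\bc\phi^\Lambda(y_\bc^\Lambda)Y^\bc$. The sum is finite, since finitely many $\ba\geq0$ have a given weight. Let $\psi$ factor through $\V_{\Lambda'}$ in the same way. We claim that
\begin{equation}\label{eq:cartan}
\Psi^{\Lambda+\Lambda'}(\phi\psi)=\Psi^\Lambda(\phi)*\Psi^{\Lambda'}(\psi)\;.
\end{equation}
We may assume that $\phi,\psi$ have weights $\beta,\beta'$. Embed $\V_{\Lambda+\Lambda'}$ in $\V_{\Lambda'}\otimes\V_\Lambda$, using the coproduct
\[
F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i\;,\qquad E_i^{(p)}\mapsto\sum_{a'+a=p}t^{aa'}E_i^{(a')}K_i^a\otimes E_i^{(a)}\;.
\]
Extremal vectors go to tensor products of the corresponding extremal vectors. Write $\br(x)=\sum x_1\otimes x_2$. Induction on the weight of $x$ gives
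\[
x^-(\eta_{\Lambda'}\otimes\eta_\Lambda)=\sum t^{-(|x_2|,\Lambda)}\,x_2^-\eta_{\Lambda'}\otimes x_1^-\eta_\Lambda\;.
\]
Thus $\phi\psi$ factors through $\V_{\Lambda+\Lambda'}$, via the functional $t^{(\beta',\Lambda)-(\beta,\beta')/2}\,\psi^{\Lambda'}\otimes\phi^\Lambda$. By \eqref{eq:mu}, applied in the first tensor factor,
\[
y_{\bc''}^{\Lambda+\Lambda'}=\sum_{\bc+\bc'=\bc''}t^{-\sum_ka_k^\Lambda(\bc)c_k'}\;y_{\bc'}^{\Lambda'}\otimes y_\bc^\Lambda\;.
\]
Only terms with $|Y^\bc|=\beta$ and $|Y^{\bc'}|=\beta'$ contribute. Their total exponent is
\[
(\beta',\Lambda)-\tfrac12(\beta,\beta')-\sum_ka_k^\Lambda(\bc)c_k'=\tfrac12\sum_{k<l}(\beta_k,\beta_l)(c_k'c_l-c_kc_l')=\tfrac12\cN(Y^\bc,Y^{\bc'})\;.
\]
This proves \eqref{eq:cartan}.

Next, we show that $\Psi^\Lambda(1)=1$. We have $y_0^\Lambda=\eta_\Lambda$. If $y_\bc^\Lambda$ is non-zero of weight $\Lambda$, the contravariant form shows that $F_{i_r}^{(a_r)}\cdots F_{i_1}^{(a_1)}\eta_\Lambda$ is non-zero of weight $w^{-1}\Lambda$. Before the last operator is applied, this vector lies in the Demazure module with lowest weight $w_{r-1}^{-1}\Lambda$. Hence $a_r\geq(\beta_r,\Lambda)$. Equality holds, since $w_{r-1}^{-1}\Lambda$ is the top of its $\alpha_{i_r}$-string of weights. Induction on $r$ gives $\bc=0$.

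Taking $\psi=1$ in \eqref{eq:cartan}, we see that $\Psi^{\Lambda+\Lambda'}$ extends $\Psi^\Lambda$. By (B2), these maps glue to a homomorphism $\Psi$ on all of $\f^*$. Its coefficients define the $\Theta_\bc$, which proves (1).

For (2), note that by (B2), $b^*(\Theta_\bc)$ is the coefficient of $b^-\eta_\Lambda$ in $y_\bc^\Lambda$. Now expand $\theta_\bi^{(\ba)}$ in $\B$ and apply (B3) and (B1).
\end{proof}

\begin{lemma}\label{lem:chamber}
For all $j$ and $k$, we have $\Psi(D_j[1,k])=Y_j[1,k]$.
\end{lemma}

\begin{proof}
By Propositions \ref{prop:minors}(1) and \ref{prop:string}(2), it is enough to prove this at $t=1$ and up to sign. We work in the Kac--Moody group, with Borel subgroups $B^\pm$ and unipotent subgroups $U^\pm$. Let $\dot s_i$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\dot w\,\eta_{w^{-1}\Lambda}=\eta_\Lambda$, and $\exp(zE_i)\in U^-\alpha_i^\vee(z)\dot s_iU^-$ for $z\neq0$.

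Take $z_1,\ldots,z_r\in\C^\times$. Since $\bi$ is reduced, we can write
\[
g_k:=\exp(z_1E_{i_1})\cdots\exp(z_kE_{i_k})=n_kh_k\dot w_kn_k'\;,\qquad h_k=\prod_{l\le k}\beta_l^\vee(z_l)\;,
\]
with $n_k\in U^-$ and $n_k'\in U^-\cap\dot w_k^{-1}U^+\dot w_k$. Therefore
\[
g_r\,\eta_{w^{-1}\Lambda}=\prod_lz_l^{(\beta_l,\Lambda)}\cdot n_r\eta_\Lambda\;.
\]
Make the invertible substitution $Y^\bc=\prod_lz_l^{a_l^0(\bc)}$, and view $\phi$ as a function on $U^-$. The last identity says that $\Psi(\phi)=\phi(n_r)$.

The flags $n_r\dot w_kB^-$ and $g_kB^-=n_k\dot w_kB^-$ are both in position $w_k$ from $B^-$. The flag $g_rB^-$ is in position $w_k^{-1}w$ from both. As the lengths add, the two flags coincide. Hence $n_k^{-1}n_r\in\dot w_kU^-\dot w_k^{-1}$.

Put $\varpi=\varpi_j$. Up to sign, $D_j[1,k](n_r)$ is the coefficient of $\eta_\varpi$ in $\dot w_k^{-1}n_r^{-1}\eta_\varpi$. By the previous paragraph, we may replace $n_r$ by $n_k$. Since $\eta_\varpi=g_k\eta_\varpi$, we get the coefficient of $\eta_\varpi$ in $\dot w_k^{-1}h_k\dot w_kn'_k\eta_\varpi$. It equals $\prod_{l\le k}z_l^{(\beta_l,w_k\varpi)}$.

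On the other hand, let $Y^\bc=Y_j[1,k]$. For $l\le k$ we have $|Y^\bc|_l=w_l\varpi-w_k\varpi$ and $(\beta_l,w_l\varpi)=-c_l$. So $a_l^0(\bc)=(\beta_l,w_k\varpi)$. For $l>k$ we have $a_l^0(\bc)=0$.
\end{proof}

\section{Quantum affine algebra modules and their $(q,t)$-characters}

\subsection{Quantum Grothendieck rings}\label{sect:qt}

We recall the theory of \cite{N1,H}, as presented in \cite{HL} and \cite[Section 3]{FHOO1}. Let $I$ index the simple roots of $\g$, with minimal symmetrizers $d_i$. The variables are the $Y_{i,p}$, where $p$ has a prescribed parity for each $i$. Let $u_{i,p}(m)$ be the exponent of $Y_{i,p}$ in $m$, and let $A_{i,p}$ be the simple root monomials of \cite{FR}. We write $m\le m'$ when $m'/m$ is a product of these.

The torus $\cY_t$ in these variables has a form for which $\cN(Y_{i,p},Y_{j,s})$ is an odd function of $p-s$, and
\begin{equation}\label{eq:NA}
\cN(A_{i,p},m)=2\bigl(u_{i,p-d_i}(m)-u_{i,p+d_i}(m)\bigr)\;.
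\end{equation}
Let $\cK_{i,t}$ be the subalgebra generated by the elements $Y_{i,p}+Y_{i,p}A_{i,p+d_i}^{-1}$ and the $Y_{j,s}^{\pm1}$, $j\neq i$. Put $\cK_t=\bigcap_i\cK_{i,t}$.

For each dominant $m$ there is a unique $F_t(m)\in\cK_t$ whose dominant part is $m$. It is bar-invariant, and all of its monomials are $\le m$. For a single variable $Y$, the element $F_t(Y)$ has coefficients in $\Z_{\geq0}[t^{\pm1}]$ and specializes to $\chi_q(L(Y))$, see \cite{FHOO2}.

The element $M_t(m)$ is the product of the $F_t(Y_{i,p})^{u_{i,p}(m)}$ in order of decreasing $p$, normalized so that $m$ has coefficient $1$. Factors with equal $p$ commute. The standard basis of \cite{FHOO1} is the bar conjugate of this one. The element $L_t(m)$ is the unique bar-invariant element of
\[
M_t(m)+\sum_{m'<m}t^{-1}\Z[t^{-1}]\,M_t(m')\;.
\]
Rewriting in the basis $\{L_t(m)\}$, we see that
\begin{equation}\label{eq:KL}
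\text{a bar-invariant element of }\textstyle\sum_mt^{-1}\Z[t^{-1}]\,M_t(m)\text{ is zero.}
\end{equation}

\subsection{Readings}\label{sect:readings}

Let $\mathsf I$ be the vertex set of $\sg$, and $\tau$ the diagram automorphism whose orbits are indexed by $I$. A Q-datum is a height function $\xi:\mathsf I\to\Z$ in the sense of \cite{FO}. It relabels the variables by the pairs $(i,p)\in\mathsf I\times\Z$ with $p\in\xi_i+2d_i\Z$, where $d_i$ is the size of the orbit of $i$.

A \textit{reading} is an enumeration $(i_k,p_k)_{k\in\Z}$ of these pairs with two properties. First, $k\geq1$ if and only if $p_k\le\xi_{i_k}$. Second, $p_k>p_l$ whenever $k<l$ and the letters $i_k,i_l$ are equal or adjacent. We write $Y_k$ for the $k$-th variable. The \textit{truncation} $X_{>0}$ of $X\in\cY_t$ is obtained by deleting all monomials that involve a variable of index $\le0$.

The following facts are from \cite{FO}, \cite[Sections 4--6]{FHOO1} and \cite[Sections 4--5]{FHOO2}.

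\begin{proposition}\label{prop:readings}
\begin{enumerate}
\item The variables indexed by an interval of $\Z$ generate the torus of the corresponding word $(i_k)$, and $A_k=A_{i_k,p_k-d_{i_k}}$.
\item The subalgebra generated by the $F_t(Y_k)$, $k\geq1$, contains $F_t(m)$, $M_t(m)$ and $L_t(m)$, for all dominant $m$ in these variables. Truncation is an injective homomorphism on it, and keeps all dominant terms.
\item We have $F_t(Y_j[1,l])_{>0}=Y_j[1,l]$. The elements $F_t(Y_j[k,l])$ satisfy Proposition \ref{prop:minors}(3) in place of the $D_j[k,l]$, with suitable exponents \cite[Theorem 6.8]{FHOO1}.
\item There is a reading in which $(i_1,\ldots,i_\ell)$ is a reduced word for $w_\circ$, $p_1\geq\cdots\geq p_\ell$, and $(i_{k-\ell},p_{k-\ell})=(i_k^*,p_k+r^\vee h^\vee)$ for all $k$. Here $r^\vee$ and $h^\vee$ are the lacing and dual Coxeter numbers of $\g$.
\end{enumerate}
\end{proposition}

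Theorem \ref{thm:B} refers to a reading as in part (4).

\subsection{The comparison theorem}

Fix a reading and an integer $r$ with $p_1\geq\cdots\geq p_r$. The word $\bi=(i_1,\ldots,i_r)$ need not be reduced. Take a symmetric generalized Cartan matrix on a set $J\supseteq\mathsf I$ that extends the Cartan matrix of $\sg$. A \textit{thickening} of $\bi$ is a reduced word $\bj$ in $J$ which becomes $\bi$ when the letters outside $\mathsf I$ are deleted. We call those letters and their positions \textit{new}, and the others \textit{old}.

Let $\pi:\cT_\bj\to\cT_\bi\subset\cY_t$ be the map on monomials that sets the new variables to $1$. It sends the old $A_k$ to the corresponding monomials of $\cT_\bi$. Let $\cA$ be the group that the old $A_k$ generate. By Lemma \ref{lem:word}(2), $\pi$ is injective on each coset of $\cA$.

\begin{theorem}\label{thm:compare}
Let $e^*_\bc$, $b^*_\bc$, $\Theta_\bc$ be attached to a thickening $\bj$. For every $\bc_0\geq0$,
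\begin{align*}
M_t(\pi Y^{\bc_0})_{>0}&=\sum_{Y^\bc\in Y^{\bc_0}\cA}e^*_{\bc_0}(\Theta_\bc)\,\pi Y^\bc\;,\\
L_t(\pi Y^{\bc_0})_{>0}&=\sum_{Y^\bc\in Y^{\bc_0}\cA}b^*_{\bc_0}(\Theta_\bc)\,\pi Y^\bc\;.
\end{align*}
\end{theorem}

\begin{proof}
Call the class of a monomial modulo $\cA$ its \textit{degree}. By Lemma \ref{lem:word}(2), the group of degrees has a translation-invariant total order in which all new $A_k$ are positive. Let $\tp X$ be the component of highest degree of $X$. Put $\Pi=\pi\circ\tp\circ\Psi_\bj$.

The map $\tp$ is multiplicative, since the torus is a domain. Lemma \ref{lem:word}(3), for the two words, verifies the hypothesis of Lemma \ref{lem:transfer} with $\epsilon=1$. Hence $\Pi(\phi\psi)\doteq\Pi(\phi)*\Pi(\psi)$. Also, $\Pi(\B^*)$ consists of bar-invariant elements, by Proposition \ref{prop:string}(2).

\textit{Minors.} We claim that $\tp\Psi(D_j[k,l])$ has the degree of $Y_j[k,l]$, and that
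\begin{equation}\label{eq:claim}
\Pi(D_j[k,l])=F_t(\pi Y_j[k,l])_{>0}\;.
\end{equation}
The right side is $1$ when $j$ is new. We argue by induction on $l$, and then on $k$. The case $k=1$ is Lemma \ref{lem:chamber} together with Proposition \ref{prop:readings}(3).

Consider $D_j[k+1,l]$. We may assume that $k<l$ and $j_k=j_l=j$, as otherwise this minor is $1$ or has been treated. The claim is then known for all other minors in \eqref{eq:T}. The monomials attached to the two terms on the right of \eqref{eq:T} are
\[
Y_j[k,l]\,Y_j[k+1,l-1]=Y_j[k,l-1]\,Y_j[k+1,l]\qquad\text{and}\qquad\prod_{i\neq j}Y_i[k,l]^{-C_{ij}}\;.
\]
Their ratio is the product of the $A_s$ with $k\le s<l$ and $j_s=j$.

If $j$ is new, the first term has strictly higher degree. This gives the asserted degree, and $\Pi(D_j[k+1,l])\doteq1$. Bar-invariance makes this an equality.

If $j$ is old, the two terms have the same degree. Truncating the relation of Proposition \ref{prop:readings}(3) gives
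\[
T_0*X'=t^{a'}T_1+t^{b'}T_2\;,\qquad X'=F_t(\pi Y_j[k+1,l])_{>0}\;,
\]
where $T_0=\Pi(D_j[k,l-1])$ and $T_1,T_2$ are the two products. Order the monomials of $\cT_\bi$ lexicographically, so that all $A_s>1$. The leading coefficients of $T_0,T_1,T_2$ are powers of $t^{1/2}$, and the leading monomial of $T_1$ exceeds that of $T_2$. So the top components of the two terms of \eqref{eq:T} do not cancel. This gives the asserted degree, and a relation
\[
T_0*X=t^{a''}T_1+t^{b''}T_2\;,\qquad X=\Pi(D_j[k+1,l])\;.
\]
The leading coefficient of $X$ is $t^{a''-a'}$. It is bar-invariant, so $a''=a'$. If $b''\neq b'$, the leading coefficient of $X-X'$ is a difference of two distinct powers of $t^{1/2}$. Such a difference is never bar-invariant. Hence $X=X'$, and \eqref{eq:claim} is proved.

\textit{Standard modules.} By \eqref{eq:claim}, $\tp\Psi(e_k^*)$ is $Y_k$ plus terms obtained from $Y_k$ by dividing by old $A_s$. So $\tp\Psi(e^*_\bc)$ has the degree of $Y^\bc$. It contains $Y^\bc$ with coefficient $1$, because the power of $t$ in \eqref{eq:pbw} cancels the one coming from $\cN$. Multiplicativity now gives $\Pi(e^*_\bc)=M_t(\pi Y^\bc)_{>0}$. This is the first formula.

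\textit{Simple modules.} Write $b^*_{\bc_0}=\sum\kappa_\bc e^*_\bc$, as in Proposition \ref{prop:minors}(2). Let $\delta$ be the highest degree of a monomial $Y^\bc$ with $\kappa_\bc\neq0$, and put
\[
Z=\sum_{\deg Y^\bc=\delta}\kappa_\bc\,M_t(\pi Y^\bc)\;.
\]
The monomials $\pi Y^\bc$ in this sum are distinct, so $Z\neq0$. Since truncation is injective, $\tp\Psi(b^*_{\bc_0})$ has degree $\delta$ and $\Pi(b^*_{\bc_0})=Z_{>0}$. For the same reason, $Z$ is bar-invariant. By \eqref{eq:KL}, $\bc_0$ must occur in the sum. Applying \eqref{eq:KL} to $Z-L_t(\pi Y^{\bc_0})$ gives the second formula.
\end{proof}

\subsection{Fundamental characters of simple roots}

To undo the truncation, we fix a reading as in Proposition \ref{prop:readings}(4). Put $Z_k=Y_{1-k}^{-1}$ for $1\le k\le\ell$. The roots of the word $\bi'=(i_0,i_{-1},\ldots,i_{1-\ell})$ are $\beta'_k=\beta_{\ell+1-k}$.

\begin{proposition}\label{prop:split}
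Let $1\le k\le\ell$ be such that $\beta_k=\alpha_j$ is simple. Then
\[
F_t(Y_k)=\sum_\bc\theta_j^*(\Theta^\bi_\bc)\,Y^\bc+\sum_{\bc'}\theta_j^*(\Theta^{\bi'}_{\bc'})\,Z^{\bc'}\;.
\]
\end{proposition}

\begin{proof}
Let $\omega$ be the linear map given on monomials by $Y_{i,p}\mapsto Y_{i,-p}^{-1}$. It is an anti-automorphism of $\cY_t$ that sends $A_{i,p}$ to $A_{i,-p}^{-1}$. It sends each binomial generator of $\cK_{i,t}$ to another one, times a monomial in the variables $Y_{i',s}$, $i'\neq i$. Hence it preserves $\cK_t$.

By \cite[Section 6]{FM}, the lowest monomial of $\chi_q(L(Y_k))$ is $Y_{k-\ell}^{-1}$, and $\omega$ takes this $q$-character to that of $L(\omega Y_{k-\ell}^{-1})$. By positivity, $F_t(Y_k)$ has the same monomials as $\chi_q(L(Y_k))$. So $\omega F_t(Y_k)$ has a single dominant monomial. Its coefficient is $1$ by bar-invariance, and
\begin{equation}\label{eq:mirror}
\omega F_t(Y_k)=F_t(\omega Z_{\ell+1-k})\;.
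\end{equation}

The sequence $(i_{1-s},-p_{1-s})_{s\in\Z}$ is a reading for the height function $-\xi_i-2d_i$, with $\tau$ replaced by $\tau^{-1}$. Its initial word is $\bi'$, and its first $\ell$ variables are the $\omega Z_s$. Apply Theorem \ref{thm:compare} to $\bi$ and to $\bi'$, each as its own thickening. The relevant dual PBW element is $\theta_j^*$ in both cases. In view of \eqref{eq:mirror}, the first sum in the statement collects the terms of $F_t(Y_k)$ that involve only positive indices. The second collects those that involve only non-positive indices. There is no constant term, as $\alpha_j\ne0$. It remains to exclude mixed terms.

Let $m$ occur in $F_t(Y_k)$. Then $Y_k\geq m$, and $m\geq Y_{k-\ell}^{-1}$ by \eqref{eq:mirror}. Call $A_s$ \textit{crossing} if $s\le0<s^+$. Consider the homomorphism that sends a monomial to the weight of its part in the variables of positive index. By Lemma \ref{lem:word}, it sends a crossing $A_s$ to $\alpha_{i_s}$, and every other $A_s$ to $0$. It sends $Y_kY_{k-\ell}$ to $\alpha_j$. So the product $Y_kY_{k-\ell}=(Y_k/m)(mY_{k-\ell})$ has exactly one crossing factor. By the symmetry $\omega$, we may assume that $Y_k/m$ has none.

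We show, by induction on the number of factors, that $Y_k/m$ is then a product of $A_s$ with $s\geq1$. If $m\neq Y_k$, then $m$ is not dominant. So it contains some $Y_{i,p}$, $i\in I$, to a negative power. We restrict to the $i$-th copy of quantum affine $\mathfrak{sl}_2$ \cite[Section 3]{FM}. This yields a monomial $m'$ of $\chi_q(L(Y_k))$, with all $u_{i,p}(m')\geq0$, such that $m$ occurs in
\[
m'\prod_p\bigl(1+A_{i,p+d_i}^{-1}\bigr)^{u_{i,p}(m')}\;.
\]
We have $m<m'\le Y_k$. By induction, $m'$ involves only positive indices. Hence each factor $A_s$ of $m'/m$ has $s^+\geq1$. It is not crossing, so $s\geq1$.
\end{proof}

\section{Compatibility with quantum affine Schur--Weyl duality}

\subsection{Proof of Theorem \ref{thm:A}}

Each weight in type $A_\infty$ involves finitely many letters, so the preceding results apply. The PBW basis of \cite{GV} orders segments by increasing end points, with the longer segment first when the ends are equal. The functional $e^*_{[a,b]}$ is $1$ on $\theta_b\theta_{b-1}\cdots\theta_a$ and $0$ on all other words. The functionals of strictly nested segments commute. The element $b^*_\n$ is the class of the simple module $Z(\n)$ \cite{LNT}.

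\subsubsection{A Feigin map}
Consider the positions $(d,j)$ with $d-N\le j\le d$, ordered by increasing $d$ and then by decreasing $j$. Give $(d,j)$ the letter $j$. Let $\Psi$ be the Feigin map \eqref{eq:feigin} of this word, in variables $x_{d,j}$. Define
\[
\pi(x_{d,j})=P_N([j,d]-[j+1,d])=Y_{d-j+1,d+j}\,Y_{d-j,d+j+1}^{-1}\;,
\]
where $[d+1,d]=0$ and $Y_{0,p}=Y_{N+1,p}=1$.

The formula $\m=\sum a_{d,j}([j,d]-[j+1,d])$ is a bijection from finitely supported arrays $\ba\geq0$ to effective $\m$ with $P_N(\m)\neq0$. It has $\gamma_d(\m)=\sum_ja_{d,j}\alpha_j$. Therefore $\Pi=\pi\circ\Psi$ satisfies
\begin{equation}\label{eq:PiA}
\Pi(\phi)=\sum_{\m\text{ effective}}\phi(\theta_\m)\,P_N(\m)\;.
\end{equation}
The coefficient of $[d-N,d]$ in $\m$ is $a_{d,d-N}\geq0$. The coefficients of the shorter segments are the exponents of $P_N(\m)$. So $P_N(\m)$ is dominant exactly when $\m$ is a multisegment.

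\subsubsection{Comparison of forms}
The monomials of weight zero are freely generated by the elements $g=x_{d,j}x_{d+1,j}^{-1}$. We have $\pi(g)=A_{d-j+1,d+j+1}$, so $\pi$ is injective in each weight. By \eqref{eq:feigin},
\[
\cN(g,x_{d',j'})=\begin{cases}-2&(d',j')=(d,j)\text{ or }(d+1,j)\;,\\ \phantom{-}2&(d',j')=(d,j-1)\text{ or }(d+1,j+1)\;,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
By \eqref{eq:NA}, $\cN(\pi g,\pi x_{d',j'})$ takes the opposite values. Lemma \ref{lem:transfer} gives $\Pi(\phi\psi)\doteq\Pi(\psi)*\Pi(\phi)$, for homogeneous $\phi,\psi$.

\subsubsection{Standard and simple modules}
For a segment $\Delta=[a,b]$,
\[
\Psi(e^*_\Delta)=\sum_{b\le d_b\le d_{b-1}\le\cdots\le d_a\le a+N}\ \prod_{j=a}^bx_{d_j,j}\;.
\]
If the length of $\Delta$ is at most $N$, applying $\pi$ gives Nakajima's formula \cite[Proposition 4.6]{N2} for $F_t(P_N(\Delta))$. It gives $1$ for length $N+1$, and $0$ for greater lengths. In particular, $\Pi(e^*_\n)=0$ when $P_N(\n)=0$.

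Suppose that $P_N(\n)\neq0$. The reversed PBW order and the order of decreasing $a+b$ can differ only on strictly nested segments. Hence $\Pi(e^*_\n)\doteq M_t(P_N(\n))$.

To fix the power of $t$, put $x_\Delta=\prod_{j=a}^bx_{b,j}$. For $\Delta$ before $\Delta'$ in the PBW order, we have $\cN(x_\Delta,x_{\Delta'})=-(|x_\Delta|,|x_{\Delta'}|)$. This is immediate for distinct end points, and both sides are $-1$ for equal end points. By \eqref{eq:pbw}, the product of the $x_\Delta$ over $\n$ has coefficient $1$ in $\Psi(e^*_\n)$. Thus $\Pi(e^*_\n)=M_t(P_N(\n))$.

The element $\Pi(b^*_\n)$ is bar-invariant by (B1). By Proposition \ref{prop:minors}(2) and \eqref{eq:KL}, it equals $L_t(P_N(\n))$ if $P_N(\n)\ne0$, and $0$ otherwise. This proves \eqref{eq:A}.

\subsubsection{Restriction multiplicities}
The functor $\cF_N$ sends $Z(\n)$ to $L(P_N(\n))$, or to zero when $P_N(\n)=0$ \cite{CP,KKK1}. By linearity, $\Pi([V])=\chi_{q,t}(\cF_N(V))$.

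Each $\theta_\gamma$ belongs to $\B$, being the class of the constant sheaf on a full representation space of the linear quiver \cite{L1}. Its dual element is $[S(\gamma)]$. Restriction is dual to multiplication in $\f$, so $[V](\theta_\m)=[\Res V:\zeta(\m)^\otimes]_t$. Together with \eqref{eq:PiA}, this completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:B}}

The $e^*_\bc$ now form a basis of $\f^*$. Define a linear map $\chi:\f^*\to\cY_t$ by $\chi(e^*_\bc)=M_t(Y^\bc)$. By Theorem \ref{thm:compare} with $\bj=\bi$, its truncation is $\Psi_\bi$. Since truncation is an injective homomorphism, $\chi$ is an algebra homomorphism and $\chi(b^*_\bc)=L_t(Y^\bc)$. Hence $\chi([V])=\chi_{q,t}(\cF_\cQ(V))$.

Give $Z_k$ the weight $\beta'_k$. After applying $w_\circ$, the roots of the word $(i_{1-\ell},\ldots,i_\ell)$ are $-\beta_1,\ldots,-\beta_\ell,\beta_1,\ldots,\beta_\ell$. By Proposition \ref{prop:readings}(1),
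\[
\cN(Z_k,Z_l)=(\beta'_k,\beta'_l)\quad(k<l)\;,\qquad\cN(Z_k,Y_l)=-(\beta'_k,\beta_l)\quad(1\le k,l\le\ell)\;.
\]
By Proposition \ref{prop:string} and both parts of Lemma \ref{lem:concat}, the map
\[
\phi\mapsto\sum_{\bc',\bc}\phi\bigl(\sigma(\Theta^{\bi'}_{\bc'})\,\Theta^\bi_\bc\bigr)\,Z^{\bc'}Y^\bc
\]
is an algebra homomorphism $\f^*\to\cY_t$. By Proposition \ref{prop:split}, it agrees with $\chi$ on the generators $\theta_j^*$. So it equals $\chi$, which is the stated formula.

Truncation keeps the dominant terms, so they are those of $\Psi_\bi([V])$. Finally, for $\bc,\bc_0\geq0$, the number $b^*_{\bc_0}(\Theta_\bc)\in\Z[t^{\pm1}]$ is the coefficient of $Y^\bc$ in $L_t(Y^{\bc_0})$. In each weight these numbers form a unitriangular matrix. This proves the assertion on the basis. \qed

\begin{remark}
The formula lifts to an isomorphism of functors. On modules over a cyclotomic quotient of highest weight $\Lambda$, the functor that takes $V$ to the $Y^\bc$-weight space of $\cF_\cQ(V)$ is exact. So it is represented by a projective module, which is determined by the dimensions of the values on simple modules. In the categorification \cite{KK} of $\V_\Lambda$, its class is $y_\bc^\Lambda$ at $t=1$. It is thus obtained from the indecomposable projective module of weight $w_\circ\Lambda$ by the divided restriction functors $E_{i_1}^{(a_1)}\cdots E_{i_\ell}^{(a_\ell)}$.
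\end{remark}

\subsection{Proof of Theorem \ref{thm:C}}\label{sect:proofC}

Choose $p_{\max}$ so that all variables in $L_t(m_0)$ have $p\le p_{\max}$. Take the Q-datum with $p_{\max}-2d_i<\xi_i\le p_{\max}$, and read the variables in order of decreasing $p$. Truncation then does not change $L_t(m_0)$.

Divide the positive positions into \textit{layers}, the $s$-th of which consists of those with $p\in\{p_{\max}-2s,\,p_{\max}-2s-1\}$. Each layer contains one letter from each $\tau$-orbit. The shift $p\mapsto p-2$ acts on letters by a fixed generator $\tau_1$ of $\langle\tau\rangle$. We break ties in the reading compatibly with this shift. Let $\bi$ consist of enough initial layers to contain the variables of $m_0$.

Let $\bj$ be obtained by adding the affine letter $0$ of $\widehat{\sg}$ after each layer. Extend $\tau_1$ by fixing $0$. Then $\bj$ is a concatenation $\mathbf w\,\tau_1(\mathbf w)\,\tau_1^2(\mathbf w)\cdots$, where $\mathbf w$ contains one letter from each $\tau_1$-orbit of the affine diagram. Such words are reduced, because twisted Coxeter elements of affine Weyl groups are straight \cite[Proposition 3.1]{HN}. For $\tau=1$ this is due to Speyer \cite{S}. So $\bj$ is a thickening of $\bi$.

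Let $\bc_0$ list the exponents of $m_0$ at the old positions, and be zero at the new ones. Each $m\in m_0\,\pi(\cA)$ has a unique lift $Y^{\bc(m)}\in Y^{\bc_0}\cA$. By Theorem \ref{thm:compare},
\[
L_t(m_0)=\sum_{m\in m_0\pi(\cA)}b^*_{\bc_0}(\Theta_{\bc(m)})\,m\;.
\]
In particular, $\Psi_\bj(b^*_{\bc_0})\neq0$. Let $w$ be the Weyl group element of $\bj$, and choose $\Lambda$ with $b_{\bc_0}^-\eta_\Lambda\neq0$. Define $b_0\in\B$ and $\ba(m)$ by
\[
b_0^+\eta_{w^{-1}\Lambda}=b_{\bc_0}^-\eta_\Lambda\;,\qquad\ba(m)=\ba^\Lambda(\bc(m))\;.
\]
Proposition \ref{prop:string}(2) now gives the theorem. \qed

\begin{remark}
By \eqref{eq:a} and \eqref{eq:Ng}, we have $a_l^0(\bc)=-\frac12\cN(Y^\bc,Y_l)$ when $Y^\bc$ has weight zero. So dividing $m$ by $A_{i,p}$ changes $\theta_\bj^{(\ba(m))}$ by moving one letter, from the position of $Y_{i,p+d_i}$ to the position of $Y_{i,p-d_i}$.
\end{remark}

\end{document}
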